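# Entanglement entropy of localized flavor branes to all orders in $N_f/N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the holographic entanglement entropy of $\mathcal N=4$ SYM with massive flavors to all orders in the backreaction of the D7 branes. The branes are localized, their nonzero masses are arbitrary, and the entangling surface is any smooth surface that is large compared with the correlation length. The mass dependence consists of two terms, which we obtain in closed form. The area term $m^2\log m$ has no corrections beyond first order and equals its free field value. The second term is the Willmore energy of the surface multiplied by $\frac12N_c^2$ times the logarithm of the infrared 't Hooft coupling. We also treat the smeared background, and find that it departs from the localized one at second order.

## 1 Introduction

The entanglement entropy of a region of space is the von Neumann entropy of the state that remains after tracing out its complement. In a field theory it diverges in proportion to the area $A_\Sigma$ of the boundary $\Sigma$ of the region. A massive theory also has terms that are not analytic in the mass, and these can be separated from the divergences. Hertzberg and Wilczek [1] found that a free scalar in 3+1 dimensions contributes $\frac1{24\pi}A_\Sigma\, m^2\log m$, and isolated such terms by forming

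$$S_\xi=m^4\,\frac{\partial^2S}{\partial(m^2)^2}\,.\tag{1.1}$$

At strong coupling the entropy is the area of a minimal surface in the gravity dual [2]. Kontoudi and Policastro [3] computed it for $\mathcal N=4$ SYM with $N_f$ massive hypermultiplets, using the smeared D3/D7 solution of [4]. They worked to first order in $\epsilon_q=\lambda_qN_f/(8\pi^2N_c)$, where $\lambda_q$ is the 't Hooft coupling below the flavor threshold. For a large ball they found

$$S_\xi=\frac{\lambda_qN_fN_c}{2\pi^2}\left(\frac{A_\Sigma}{48\pi\xi^2}-\frac1{16}\right),\tag{1.2}$$

where $\xi$ is the depth at which the D7 branes end. For a slab the constant is absent. They left the waveguide geometry open, and noted an apparent disagreement with weak coupling.

Probe methods [5,6] give the first order term without smearing. Jones and Taylor [7] obtained the $m^2$ logarithmic divergence for any shape and matched it to conformal perturbation theory. Jokela, Kastikainen, Penín and Ruotsalainen [8] compared smeared and probe computations and studied the associated RG monotones. These results are all of first order in $N_f$. Higher orders have been studied in smeared backgrounds, for instance in flavored ABJM [9]. We know of no such computation with localized D7 branes, for which the minimal surface depends on the internal coordinates and the warp factor is not known in closed form.

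In this paper we carry out that computation for large regions. For flavor masses $m_j$ and any smooth $\Sigma$ we find, to all orders in $\epsilon_q$,

$$S=\hat S(\Sigma)+\frac{N_c}{12\pi}A_\Sigma\sum_{j=1}^{N_f}|m_j|^2\log|m_j|+\frac{N_c^2}{2}\,\mathcal W_\Sigma\log\lambda_q+\text{cutoff terms}.\tag{1.3}$$

Here $\hat S$ is the finite part of the entropy of pure $\mathcal N=4$ SYM. The cutoff terms are at most quadratic in the masses. The quantity

$$\mathcal W_\Sigma=\frac1{16\pi}\int_\Sigma H^2\,,\qquad H=\kappa_1+\kappa_2\,,\tag{1.4}$$

is the Willmore energy, built from the principal curvatures and equal to 1 for a sphere.

We first express the two coefficients through Green functions of the space transverse to the D3 branes. This extends the large-radius expansions of [10,11] for domain walls to backgrounds with no internal symmetry. We then evaluate the coefficients without solving for the warp factor. The first is the Kähler potential, a link with the warped volume that is familiar from flux compactifications [12]. The second reduces to a two-dimensional Green function.

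We work in classical supergravity. The large-size expansion is obtained by matching, under the usual assumption that the surface has a derivative expansion away from the infrared throat. We do not determine the crossover at sizes of order $\xi$ beyond the first order found in [3].

Section 2 describes the background and its regulator. Section 3 contains the computation, first for localized and then for smeared branes. In section 4 we compare with weak coupling and with localization.

## 2 The localized D3/D7 geometry

Let $w\in\mathbb R^4$ be the directions along the D7 branes and transverse to the D3 branes, and let $Z\in\mathbb C$ be transverse to both. The $N_c$ D3 branes sit at $w=Z=0$ and the D7 branes at $Z=m_j\neq0$. Neglecting instantons, the backreacted Einstein frame metric is [13–15]

$$ds^2_{10}=R^2\left(h^{-1/2}dx_{1,3}^2+h^{1/2}ds_6^2\right),\qquad ds_6^2=dw^2+e^{\Psi}|dZ|^2,\tag{2.1}$$

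$$e^{\Psi(Z)}=\frac{4\pi^2}{\lambda(Z)}=\frac1{2N_c}\sum_j\log\frac{\Lambda_L}{|Z-m_j|}\,,\qquad -\nabla^2h=4\pi^3\delta_0\,.\tag{2.2}$$

Here $\lambda(Z)=4\pi N_ce^{\Phi}$ is the running coupling and $\Lambda_L$ is the Landau pole. The Laplacian $\nabla^2=\Delta_w+e^{-\Psi}\Delta_Z$, the volume element $dV$ and the delta function all refer to $ds_6^2$, while $\Delta_w$ and $\Delta_Z$ are flat Laplacians.

In these coordinates a string stretched in the $Z$ plane has energy $\frac{\sqrt\lambda}{2\pi}e^{\Psi/2}|dZ|=|dZ|$. The $m_j$ are therefore the quark masses. The infrared coupling is $\lambda_q=\lambda(0)$, so that

$$\frac1{\epsilon_q}=\frac1{N_f}\sum_j\log\frac{\Lambda_L}{|m_j|}\,.\tag{2.3}$$

We take the masses to be of a common order $m$ and set $\xi=\sqrt{\lambda_q}/(2\pi m)$. For equal masses this agrees at leading order with the $\xi$ of (1.2).

Let $r$ be the geodesic distance from the D3 branes. In normal coordinates $ds_6^2$ is flat up to $O(\xi^2r^2)$, and $h=r^{-4}[1+O(\xi^2r^2)]$. The region $z\equiv1/r\gg\xi$ is thus an $AdS_5\times S^5$ throat.

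The Landau pole forces us to keep a cutoff. In [3] the cutoff surface is, by symmetry, a level set both of $h$ and of the Kähler potential. We keep these two properties. The Kähler potential of $ds_6^2$ is $w^2+k(Z)$, with

$$k(Z)=\frac1{2N_c}\sum_j|Z-m_j|^2\left(\log\frac{\Lambda_L}{|Z-m_j|}+1\right),\qquad \Delta_Zk=4e^\Psi .\tag{2.4}$$

It will be useful to allow one more parameter, $0<\zeta<\frac14$. Define

$$v=v_*-\frac\zeta2\,w^2-\frac{1-4\zeta}{4}\,k(Z)\,,\qquad -\nabla^2v=1\,.\tag{2.5}$$

The regulated space $M$ is the component of $\{v>0\}$ that contains the D3 branes. On $\partial M$ we impose $h=h_*$, a positive constant. For $\zeta=\frac16$ the boundary is a level set of the Kähler potential, and it becomes the usual round sphere when the coupling does not run. This is the value used in (1.3).

We take $M$ to lie inside $|Z|<\Lambda$ and to have size of order $\Lambda$, with $m\ll\Lambda<\Lambda_L$ and $h_*\sim\Lambda^{-4}$. The parameters $v_*,h_*,\Lambda,\Lambda_L,\zeta$ stay fixed when the masses vary. By (2.3), powers of $m/\Lambda$ are then of order $e^{-1/\epsilon_q}$ and do not affect any order in $\epsilon_q$.

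## 3 Computation of the holographic entropy

As in [3], we use the minimal eight-dimensional surface in the metric (2.1); see [16] for a discussion of this prescription. The surface is anchored on $\Sigma\times\partial M$. If $\mathcal A$ is its area in units $R=1$, then

$$S=\frac{N_c^2}{2\pi^4}\,\mathcal A\,.\tag{3.1}$$

### 3.1 Pure AdS

Without flavors, $M$ is the flat ball $r<1/a$ and $h=r^{-4}$. Let $\Sigma$ have size $\ell$. At depth $z\ll\ell$ the minimal surface is displaced inward from $\Sigma$ by $H(z^2-a^2)/4+\dots$, and the entropy is [17,18]

$$S_{AdS}=\frac{N_c^2A_\Sigma}{4\pi a^2}+N_c^2\,\mathcal W_\Sigma\left(\log a+\tfrac12\right)+\hat S(\Sigma)\,,\tag{3.2}$$

up to terms that vanish with $a/\ell$. This defines $\hat S$. For a ball of radius $\ell$, $\hat S=-N_c^2\log2\ell$.

### 3.2 Large regions in a warped background

The argument of this subsection applies to any compact $M$ that is smooth near the D3 branes. We send $\ell\to\infty$ with the shape of $\Sigma$ and the background fixed. Choose $z_1$ with $\xi\ll z_1\ll\ell$, and cut the surface along the boundary of the ball $B=\{r<r_1=1/z_1\}$.

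**Inside $B$.** The metric differs from that of $AdS_5\times S^5$ by a relative amount $O(\xi^2/z^2)$. The area between depths $z$ and $2z$ is $O(\ell^2/z^2)$. Replacing the metric by the AdS one therefore changes the area by $O(\ell^2\xi^2/z_1^4)$.

**Outside $B$.** We describe the surface by its inward normal displacement $f(\sigma,y)$, with $\sigma\in\Sigma$ and $y\in M$. It satisfies $f=0$ on $\partial M$. The area is

$$\mathcal A_{\rm out}=\int_\Sigma d^2\sigma\int_{M\setminus B}dV\,h\,(1-Hf+\kappa_1\kappa_2f^2)\sqrt{1+|\partial_\sigma f|^2+h^{-1}|\nabla f|^2}\,,\tag{3.3}$$

where $|\partial_\sigma f|$ is measured on the surface parallel to $\Sigma$ at distance $f$.

We look for a solution that scales as in AdS. Writing $z=h^{1/4}$, this means $f=O(z^2/\ell)$ and $|\nabla f|=O(z^3/\ell)$, with a factor $1/\ell$ for each derivative along $\Sigma$. This is the assumption mentioned in the introduction, and the solution below is consistent with it. The terms $Hf$ and $h^{-1}|\nabla f|^2$ are then of order $z^2/\ell^2$. All other corrections are of order $z^4/\ell^4$ and contribute $O(z_1^2/\ell^2)$ in total. Hence

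$$\mathcal A_{\rm out}=\int_\Sigma d^2\sigma\int_{M\setminus B}dV\left(h-hHf+\tfrac12|\nabla f|^2\right)+O(z_1^2/\ell^2)\,.\tag{3.4}$$

Let $G$ be the Dirichlet Green function of $-\nabla^2$ on $M$, and define $u=G*h$. Then

$$-\nabla^2u=h\,,\qquad u|_{\partial M}=0\,,\qquad u=\frac1{4r^2}+O(\log r)\quad(r\to0)\,.\tag{3.5}$$

Substituting $f=Hu+\varphi$ in (3.4) and integrating by parts gives

$$\mathcal A_{\rm out}=A_\Sigma\int_{M\setminus B}h\,dV-8\pi\mathcal W_\Sigma\int_{M\setminus B}hu\,dV+\int_\Sigma d^2\sigma\left[\frac12\int_{M\setminus B}|\nabla\varphi|^2dV-\oint_{\partial B}\left(Hf-\tfrac12H^2u\right)\partial_ru\right].\tag{3.6}$$

For given $f$ on $\partial B$, the last term is minimized by a harmonic $\varphi$, which falls off at least as fast as $(r_1/r)^4$. This term is therefore fixed by the geometry near $\partial B$. It is of order one, and by (3.5) it equals its AdS value up to $O\big(\xi^2z_1^{-2}\log(z_1/\xi)\big)$.

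**Matching.** For any position of the cut, the total area differs from that in AdS only through the first two terms of (3.6), up to the errors listed. Those two terms do not depend on the position of the cut. The minimal areas therefore differ by the same amount.

The part of $\int h\,dV$ inside $B$ equals its AdS value up to $O(\xi^2/z_1^4)$, so we may extend that integral to all of $M$. With the choice $z_1=\ell^{2/3}\xi^{1/3}$, every error is $O((\xi/\ell)^{2/3})$ or smaller. We obtain

$$S=\hat S(\Sigma)+\frac{N_c^2}{2\pi^4}\,I_1A_\Sigma-N_c^2\,I_2\,\mathcal W_\Sigma+O\big((\xi/\ell)^{2/3}\big)\,,\tag{3.7}$$

$$I_1=\int_Mh\,dV\,,\qquad I_2=\lim_{r_1\to0}\left[\frac4{\pi^3}\int_{r>r_1}hu\,dV+\log r_1\right].\tag{3.8}$$

Here we used the AdS values. There $u=(r^{-2}-a^2)/4$, so $I_1=\pi^3/(2a^2)$ and $I_2=-\log a-\frac12$, which are the coefficients in (3.2).

### 3.3 Flavor corrections: the area term

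The warp factor is $h=h_*+4\pi^3G(\cdot\,,0)$. By (2.5), $v$ solves $-\nabla^2v=1$ and vanishes on $\partial M$, so $\int_MG(y,0)\,dV=v(0)$. Thus, exactly,

$$I_1=4\pi^3v_*-\pi^3(1-4\zeta)\,k(0)+h_*\,{\rm Vol}(M)\,.\tag{3.9}$$

The volume is a pure cutoff term. For equal masses it does not depend on $m$, as a shift of $Z$ shows.

For general masses, put $v_0(Z)=v|_{w=0}$. Integrating over $w$ and using $\Delta_Zv_0=-(1-4\zeta)e^\Psi$ gives

$${\rm Vol}(M)=\frac{4\pi^2}{\zeta^2(1-4\zeta)}\int_{v_0>0}d^2Z\;v_0\,|\partial v_0|^2\,,\tag{3.10}$$

where $\partial$ is the flat gradient. The only singularities of $v_0$ have the form $|Z-m_j|^2\log|Z-m_j|$. Take three derivatives of (3.10) with respect to the masses. After one integration by parts, the worst singularity is $\log|Z-m_i|/|Z-m_j|$, which is uniformly integrable. So $h_*{\rm Vol}(M)$ is a quadratic polynomial in the masses, up to $O(m^3/\Lambda)$. Invariance under a common phase rotation of the masses leaves only a constant and a Hermitian form.

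Inserting (2.4), the non-analytic part of the area term is

$$S\supset\frac{(1-4\zeta)N_c}{4\pi}\,A_\Sigma\sum_j|m_j|^2\log\frac{|m_j|}{\Lambda_L}\,.\tag{3.11}$$

No expansion in $\epsilon_q$ has been made.

To interpret $\zeta$, move one D3 brane to the point $(w,0)$. By superposition $I_1$ changes by $4\pi^3[v(w,0)-v(0)]/N_c$. The canonically normalized scalar on this brane has $\phi^2=N_cw^2/(2\pi^2)$, so the area term changes by

$$\delta S=-2\pi\zeta\,\phi^2A_\Sigma\,.\tag{3.12}$$

This is the Wald entropy of a coupling $-\frac12\zeta\phi^2$ to the scalar curvature. The shape of the cutoff surface therefore selects the curvature coupling of the hypermultiplet scalars, and $\zeta=\frac16$ is the conformal value.

### 3.4 Flavor corrections: the curvature term

Introduce a third function $U=G*u$. It satisfies

$$-\nabla^2U=u\,,\qquad U|_{\partial M}=0\,,\qquad U=-\tfrac1{16}\log r+U_0+O(r)\,.\tag{3.13}$$

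As $r_1\to0$, Green's identity equates $\int_{r>r_1}G(y,0)\,u\,dV$ with the average of $U+\frac r4\partial_rU$ over $\partial B$. Therefore

$$I_2=16U_0-\frac14+\frac{4h_*}{\pi^3}\int_Mu\,dV\,.\tag{3.14}$$

We need the finite part $U_0$ of the third iterated Green function at coincident points.

**Solution on a cylinder.** Consider first the cylinder $\mathbb R^4\times\{|Z|<\Lambda\}$, which contains $M$. Let $\bar h,\bar u,\bar U$ solve the same three equations there, with vanishing boundary values.

As in [13,15], we Fourier transform along $w$. Then $-\nabla^2=p^2+\mathcal D$, where $\mathcal D=-e^{-\Psi}\Delta_Z$ is a positive self-adjoint operator on the disc. On each of its eigenfunctions

$$\int\frac{d^4p}{(2\pi)^4}\,\frac1{(p^2+\mathcal D)^3}=\frac1{32\pi^2\,\mathcal D}\,.\tag{3.15}$$

The source is $4\pi^3\delta^4(w)\,e^{-\Psi}\delta^2(Z)$. Its factor $e^{-\Psi}$ cancels the one in $\mathcal D$, and so

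$$\bar U(w=0,Z)=\frac\pi8\,(-\Delta_Z)^{-1}\delta^2(Z)=\frac1{16}\log\frac\Lambda{|Z|}\tag{3.16}$$

for every $\Psi$. The D7 branes have dropped out of this function. They enter its finite part only through the geodesic distance, which is $r\simeq e^{\Psi(0)/2}|Z|$. Hence $16\bar U_0=\log\Lambda+\frac12\Psi(0)$, and

$$I_2=\log\Lambda+\frac12\log\frac{4\pi^2}{\lambda_q}-\frac14+\mathcal R\,,\qquad \mathcal R=16\,(U-\bar U)(0)+\frac{4h_*}{\pi^3}\int_Mu\,dV\,.\tag{3.17}$$

**The remainder.** We now show that $\mathcal R$ is independent of the masses up to $O(m/\Lambda)$. Since it is dimensionless, we set $\Lambda=1$ and bound its mass derivatives.

The differences $\chi_1=h-\bar h$, $\chi_2=u-\bar u$ and $\chi_3=U-\bar U$ have no source at the D3 branes. With $\chi_0=0$ and $\mathcal L=\Delta_Z+e^\Psi\Delta_w$, they obey $\mathcal L\chi_n=-e^\Psi\chi_{n-1}$ in $M$. Let a dot denote the derivative with respect to the real or imaginary part of $m_j$. Then

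$$\mathcal L\dot\chi_n=-e^\Psi\dot\Psi\,(\Delta_w\chi_n+\chi_{n-1})-e^\Psi\dot\chi_{n-1}\,,\qquad |e^\Psi\dot\Psi|\le\frac1{2N_c|Z-m_j|}\,.\tag{3.18}$$

Derivatives along $w$ commute with $\mathcal L$, so $\Delta_w\chi_n$ is regular across the D7 branes. Once $\dot\chi_{n-1}$ is bounded, the source in (3.18) is at most a multiple of $\sum_i|Z-m_i|^{-3/2}$. But

$$\mathcal L\,|Z-m_i|^{1/2}=\tfrac14|Z-m_i|^{-3/2}\,,$$

and $|Z-m_i|^{1/2}$ is bounded. The maximum principle therefore bounds $\dot\chi_1,\dot\chi_2,\dot\chi_3$ in turn, provided their boundary values are bounded.

These boundary values have two origins. One is the displacement of $\partial M$, which is proportional to $\dot k$ and is bounded. The other is the variation of the barred functions on $\partial M$.

The variation of $\bar h$ is the Green integral of $e^\Psi\dot\Psi\,\Delta_w\bar h$. The only new singularity in this integral is at the D3 branes. There we move $\Delta_w$ onto the Green function, whose pole is far away on $\partial M$. The neighborhood of the origin then contributes at most a multiple of

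$$\int\frac{d^2Z}{|Z-m_j|}\int d^4w\,\bar h=2\pi^2\int_{|Z|<1}d^2Z\,\frac{\log(1/|Z|)}{|Z-m_j|}\,,\tag{3.19}$$

which stays finite as $m_j\to0$. The same estimate holds for $\bar u$ and $\bar U$, with iterated Green functions that are less singular.

Finally,

$$\int_Mu\,dV=\int_Mhv\,dV=4\pi^3(G*v)(0)+h_*\int_Mv\,dV\,.$$

The function $G*v$ also has no D3 source, so the same bound applies to it. Thus $\dot{\mathcal R}$ is uniformly bounded, and $\mathcal R$ is a constant plus $O(m/\Lambda)$. By (3.7) and (3.17), the mass-dependent part of the curvature term is

$$S\supset\frac{N_c^2}{2}\,\mathcal W_\Sigma\log\lambda_q\,,\tag{3.20}$$

for every $\zeta$.

### 3.5 The slab, the ball and the waveguide

Combining (3.7), (3.11) and (3.20) gives our main result,

$$\boxed{\;S=\hat S(\Sigma)+\frac{(1-4\zeta)N_c}{4\pi}A_\Sigma\sum_j|m_j|^2\log\frac{|m_j|}{\Lambda_L}+\frac{N_c^2}{2}\,\mathcal W_\Sigma\log\lambda_q+\big(c_2+P(m,\bar m)\big)A_\Sigma+c_0\mathcal W_\Sigma\;}\tag{3.21}$$

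The constants $c_0,c_2$ and the Hermitian form $P$ depend on the cutoff. The omitted terms either vanish as $\ell\to\infty$ or are suppressed by $m/\Lambda$.

Now take equal masses and $\zeta=\frac16$. The operator in (1.1) is $D^2-D$, with $D=m^2\partial/\partial m^2$. It annihilates $\hat S$ and the cutoff terms. From (2.3), $D\epsilon_q=\epsilon_q^2/2$, and so $D\log\lambda_q=\epsilon_q/2$. Applying the operator to (3.21) gives

$$\boxed{\;S_\xi=\frac{N_fN_c}{24\pi}\,m^2A_\Sigma-\frac{N_c^2}{4}\left(\epsilon_q-\frac{\epsilon_q^2}{2}\right)\mathcal W_\Sigma\;}\tag{3.22}$$

The series in $\epsilon_q$ terminates. The geometric data for the three standard regions are as follows, with $L$ the regulated length of the infinite directions.

| Region | $A_\Sigma$ | $\mathcal W_\Sigma$ |
|---|---|---|
| Slab | $2L^2$ | $0$ |
| Ball of radius $\ell$ | $4\pi\ell^2$ | $1$ |
| Waveguide with smooth cross-section $C$ of curvature $\kappa$ | $L\oint_Cds$ | $\frac L{16\pi}\oint_C\kappa^2ds$ |

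Since $\lambda_q/(2\pi^2\xi^2)=2m^2$ and $N_c^2\epsilon_q/4=\lambda_qN_fN_c/(32\pi^2)$, the leading terms of (3.22) reproduce (1.2) and the slab result of [3]. The last line of the table gives the waveguide. The term proportional to $1/\xi$, which [3] found to be missing for the slab and the ball, is absent for every smooth $\Sigma$.

### 3.6 Flavor corrections: smeared branes

Formula (3.7) also applies to the background used in [3]. There

$$ds_6^2=F^2d\rho^2+s^2ds^2_{CP^2}+F^2(d\tau+A_{CP^2})^2\,,\qquad s'=F^2/s\,,\qquad h'=-4/s^4\,,\tag{3.23}$$

with the cutoff at $\rho=\rho_*$. The branes end at $\rho_q$. Set $t=e^{2(\rho_q-\rho)}$. The solution of [4], before expansion in $\epsilon_q$, can be written as

$$s^6\propto e^{6\rho}\,T\,,\qquad T=\frac1{\epsilon_q}+g(t)\,,\qquad g=\frac12\log t+\frac{11}{12}-\frac32t+\frac34t^2-\frac16t^3\,,\tag{3.24}$$

with $g=0$ for $t>1$. Note that $g'=(1-t)_+^3/(2t)$.

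The Lagrangian mass is proportional to $e^{\rho_q}$, and $1/\epsilon_q+\rho_q$ is fixed by the Landau pole. Hence $D=\frac12\partial/\partial\rho_q$, and again $D\epsilon_q=\epsilon_q^2/2$. We express the result through the physical mass $m=\sqrt{\lambda_q}\,s(\rho_q)/(2\pi)$, the energy of a string that reaches the tip of the branes.

**Area term.** Here $dV=\pi^3F^2s^4d\rho$, and the solution of $-\nabla^2v=1$ is $v=\frac16\int_\rho^{\rho_*}s^2d\rho'$. Up to cutoff terms, $I_1=\frac{2\pi^3}3\int s^2d\rho$. At fixed $\rho$ we have $DT=-p_1$ and $(D^2-D)T=p_2$, where

$$p_1=\tfrac12\left[1-(1-t)_+^3\right],\qquad p_2=\tfrac12\left[1-(1+2t)(1-t)_+^2\right].$$

Differentiating $s^2\propto e^{2\rho}T^{1/3}$ under the integral gives, to all orders in $\epsilon_q$,

$$S_\xi\supset\frac{N_fN_c}{36\pi}\,m^2A_\Sigma\int_0^\infty\frac{dt}{t^2}\left[\frac{p_2}{(1+\epsilon_qg)^{2/3}}-\frac{2\epsilon_q\,p_1^2}{3(1+\epsilon_qg)^{5/3}}\right].\tag{3.25}$$

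The integrand is to be expanded in $\epsilon_q$, and each term converges. The first two orders require

$$\int_0^\infty\frac{p_2\,dt}{t^2}=\frac32\,,\qquad\int_0^\infty\frac{g\,p_2\,dt}{t^2}=-\frac7{40}\,,\qquad\int_0^\infty\frac{p_1^2\,dt}{t^2}=\frac{47}{40}\,.\tag{3.26}$$

**Curvature term.** Integrating (3.5) once gives $u'=-\nu/(2s^2)$, where

$$\nu=\frac{\alpha+2\beta}3\,,\qquad\alpha=hs^4\,,\qquad\beta=\frac2{s^2}\int_{-\infty}^\rho s^2d\rho'\,.$$

In the throat $r=s\propto e^\rho\epsilon_q^{-1/6}$. Integrating (3.8) by parts, we find

$$I_2=\int_{-\infty}^{\rho_*}(\nu^2-1)\,d\rho-\frac16\log\epsilon_q+{\rm const}\,.$$

Let $\gamma=-T'/(6T)$. Then (3.23) and (3.24) imply $\alpha-1=\alpha\gamma+\alpha'/4$ and $\beta-1=\beta\gamma-\beta'/2$. Thus $\nu-1=\nu\gamma$ up to a total derivative, whose endpoint values are mass independent up to powers of the cutoff. Using $\int\gamma\,d\rho=-\frac16\log\epsilon_q+{\rm const}$, we get

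$$I_2=-\frac12\log\epsilon_q+\int_{-\infty}^{\rho_*}(\nu-1)(\nu-1+2\gamma)\,d\rho+{\rm const}\,.\tag{3.27}$$

The region near the threshold contributes $O(\epsilon_q^2)$ to this integral. Above it, $\nu-1=\gamma+O(\gamma^2)$, with $\gamma\simeq1/(6T)$ and $T'\simeq-1$. The mass-dependent part of the integral is therefore that of $\int_{\rho_q}d\rho/(12T^2)$, namely $-\epsilon_q/12+O(\epsilon_q^2)$.

Collecting the two terms,

$$S_\xi^{\rm smeared}=\frac{N_fN_c}{24\pi}m^2A_\Sigma\left(1-\frac49\epsilon_q+O(\epsilon_q^2)\right)-\frac{N_c^2}4\left(\epsilon_q-\frac{\epsilon_q^2}3+O(\epsilon_q^3)\right)\mathcal W_\Sigma\,.\tag{3.28}$$

This agrees with (3.22) at first order. At second order it differs in both coefficients.

## 4 Conclusions

Equations (3.21) and (3.22) give the mass-dependent entanglement entropy of a large region in the D3/D7 theory, to all orders in the flavor backreaction and for any smooth shape. Equation (3.28) shows that smearing, which reduces the supersymmetry from $\mathcal N=2$ to $\mathcal N=1$, reproduces these terms only at first order.

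The area term can be compared with free fields. In units of $A_\Sigma\,m^2\log m/(24\pi)$, a Dirac fermion contributes 2 and a real scalar with curvature coupling $\zeta$ contributes $1-6\zeta$ [19,20]. We give the flavor scalars the coupling that (3.12) identified for the adjoint hypermultiplet. The $N_fN_c$ hypermultiplets then contribute

$$\frac{2+4(1-6\zeta)}{24\pi}\,N_fN_c\,A_\Sigma\,m^2\log m=\frac{(1-4\zeta)N_fN_c}{4\pi}\,A_\Sigma\,m^2\log m\,.\tag{4.1}$$

This equals (3.11) for every $\zeta$. The mismatch noted in [3] thus has two causes. The scale $1/\xi$ differs from the quark mass by a factor $2\pi/\sqrt{\lambda_q}$. In addition, the free count made there corresponds to $\zeta=0$, whereas a round cutoff corresponds to $\zeta=\frac16$. The role of the conformal coupling was recognized for the $\mathcal N=2^*$ theory in [20], and the first order flavor coefficient was matched in [7]. Our computation shows that the agreement holds at all orders in $\epsilon_q$, and that the curvature coupling has a geometric meaning in the bulk.

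The curvature term can be compared with localization on a unit four-sphere [21]. A heavy flavor adds $\sum_i(a_i+m_j)^2\log|a_i+m_j|$ to the logarithm of the matrix model integrand, at leading logarithmic order. The part quadratic in the eigenvalues $a_i$ replaces the coupling by $\lambda_q$. The remaining Gaussian integral is proportional to $\lambda_q^{(N_c^2-1)/2}$. At a fixed point the entropy of a ball equals the logarithm of the sphere partition function [22], and this factor reproduces (3.20) at large $N_c$, including its dependence on unequal masses. We regard this as an independent check and not as a derivation, because the relation of [22] is established only for conformal theories.

The two comparisons suggest that both terms persist at finite 't Hooft coupling, which we have not shown. It would also be interesting to apply (3.7) to F-theory backgrounds without a Landau pole. The identities (3.9) and (3.16) do not use the explicit form of $\Psi$, so the entropy there should be determined by the Seiberg–Witten metric and its Kähler potential.
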